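\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathcal F}
\newcommand{\XX}{\boldsymbol X}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[The dga model for real toric spaces]{A direct proof of the dga model for real toric spaces and smooth real toric varieties}
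\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz has connected the singular cochains on a real toric space or a smooth real toric variety to an explicit differential graded algebra by a zigzag of equivariant quasi-isomorphisms. We replace the zigzag by a single map, a sum over edge paths in a cube. The proof works for arbitrary coefficients and needs only the definition of the cup product and the Mayer--Vietoris theorem. As an application of the model, we find a smooth toric variety that is not an M-variety.
\end{abstract}

\maketitle

\section{Introduction}

Consider a simplicial complex $\Sigma$ on $[m]=\{1,\dots,m\}$. It contains the empty simplex, and ghost vertices are permitted. Its \emph{real moment-angle complex} is the following union of faces of the cube $[-1,1]^m$:
\begin{equation}
Z_\Sigma=\bigcup_{\sigma\in\Sigma}Z_\sigma,
\qquad
Z_\sigma=\bigl\{\,z\in[-1,1]^m \bigm| z_j=\pm1\text{ for }j\notin\sigma\,\bigr\}.
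\end{equation}
The vertices of the cube form a group $G=\{\pm1\}^m$, which acts on $Z_\Sigma$ by sign changes. Let $o_j\in G$ be the element that changes the $j$-th sign only. If a subgroup $K\subset G$ acts freely, then $X_\Sigma=Z_\Sigma/K$ is known as a \emph{real toric space}. It inherits an action of $L=G/K$.

The mod $2$ cohomology rings of smooth projective real toric varieties and of small covers go back to Jurkiewicz \cite{Ju} and Davis--Januszkiewicz \cite{DJ}. Cai \cite{Cai} found the cohomology ring of $Z_\Sigma$, and Choi--Park \cite{CP} found that of $X_\Sigma$ for coefficient rings containing $1/2$. Franz \cite{Fr22} settled the case of an arbitrary commutative unital coefficient ring $\kk$ by means of the following differential graded algebra (dga).

Let $\kk[\Sigma]$ be the $\kk$-algebra with generators $t_1,\dots,t_m$ of degree $1$ in which distinct generators anticommute and $t_{j_1}\cdots t_{j_k}=0$ whenever $\{j_1,\dots,j_k\}\notin\Sigma$. Let $\F(L)$ be the algebra of $\kk$-valued functions on $L$, placed in degree $0$. For $f\in\F(L)$ and $g$ in $L$ or in $G$, put $f^g(h)=f(gh)$. The dga
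\begin{equation}
A(\Sigma,L)=\kk[\Sigma]\otimes_\kk\F(L)
\end{equation}
contains both factors as subalgebras, and its product and differential obey
\begin{equation}\label{eq:rules}
t_j\,f=f^{o_j}\,t_j,
\qquad
d\,t_j=-2\,t_j^2,
\qquad
d\,f=\sum_{j=1}^m(f\,t_j-t_j\,f).
\end{equation}
An element $g\in L$ acts by fixing the $t_j$ and sending $f$ to $f^g$. In \cite{Fr22} the first rule is stated for the coordinate functions $s_i\colon L\cong(\Z_2)^n\to\{0,1\}$. This is equivalent because they generate $\F(L)$. Note that $s_i^{o_j}$ is $s_i$ or $1-s_i$ according as the $i$-th coordinate $x_{ij}$ of the image of $o_j$ in $L$ is $0$ or $1$.

Our aim is a short proof of the main result of that paper \cite[Thm.~1.1]{Fr22}. We obtain it in a slightly sharper form, with one map in place of a zigzag.

\begin{theorem}\label{thm:main}
There is a quasi-isomorphism of dgas
\[
\Phi\colon C^*(X_\Sigma;\kk)\to A(\Sigma,L)
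\]
that commutes with the action of $L$ and with restriction to subcomplexes of $\Sigma$. Hence $H^*(X_\Sigma;\kk)$ and $H^*(A(\Sigma,L))$ are isomorphic graded algebras.
\end{theorem}

The original proof passes through Borel constructions, the Davis--Januszkiewicz space and a pull-back of the universal $L$-bundle. It then applies the Eilenberg--Zilber contraction and the compatibility of the shuffle map with diagonals, and it finally identifies the dual of the resulting coalgebra. For $K=1$, Franz \cite[Sec.~3]{Fr20} has a shorter argument, also based on the shuffle map. It leads to Cai's smaller model, on which the action of $G$ is not multiplicative. More recently, Fan \cite[Thm.~2.2]{Fan} has described the ring $H^*(X_\Sigma;\kk)$ through the $K$-invariants of a dga assembled from $m$ copies of the cochain algebra of $E\Z_2$.

We use no auxiliary space, coalgebra or passage to invariants. A word $w$ in the letters $1,\dots,m$ determines both a monomial in the $t_j$ and an edge path in the cube, and the path spans an affine simplex. The map $\Phi$ evaluates a cochain on these simplices and sums over all words, see \eqref{eq:Phi}. It is multiplicative because words can be concatenated, and it is a chain map because the $t_j$ anticommute. Smooth real toric varieties are covered by the same argument (Theorem~\ref{thm:toric}), without the Cox quotient construction.

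Several ingredients have precedents. The concluding Mayer--Vietoris induction is that of \cite{Fr20,Fr22}. Sums over edge paths underlie the shuffle map, although we need no theorem about it. The cancellation of inner faces is familiar from the path homology of digraphs, compare \cite{GLMY,FI}, and differentials given by commutators occur in differential calculi on finite groups \cite{BMDS}.

\medbreak

A complex toric variety is called \emph{maximal}, or an M-variety, if it has the same mod $2$ Betti sum as its real locus. This holds for smooth compact toric varieties \cite{BFMH} and fails for some singular ones \cite{Ho}. In \cite[Thm.~1.2]{Fr22} it is deduced from the dga model for all smooth toric varieties. We do not reprove that corollary, because the model in fact yields a counterexample.

\begin{theorem}\label{thm:nonmax}
There is a non-compact smooth toric variety of dimension $5$ that is not maximal.
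\end{theorem}

Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:rts} contains the proof of Theorem~\ref{thm:main}. Toric varieties, including Theorem~\ref{thm:nonmax}, are the subject of Section~\ref{sec:toric}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Normalized cochains}

As in \cite{Fr22}, $C^*(X)$ denotes the normalized singular cochains with values in $\kk$, that is, those vanishing on degenerate simplices. Their inclusion into all singular cochains is a natural quasi-isomorphism of dgas \cite[Sec.~VIII.6]{ML}. We use the classical formulas
\begin{equation}
(d\,c)(x)=\sum_i(-1)^i\,c(\partial_ix),
\qquad
(a\cup b)(x)=a\bigl(x(0,\dots,k)\bigr)\,b\bigl(x(k,\dots,k+l)\bigr),
\end{equation}
where $a$ and $b$ have degrees $k$ and $l$. Multiplying cochains of degree $k$ by $(-1)^{k(k+1)/2}$ converts these signs into those of \cite{Fr22}.

We need the Mayer--Vietoris theorem in the following form \cite[Secs.~2.2, 3.1]{Ha}. Let $X=X_1\cup X_2$ be a union of two open sets or of two CW subcomplexes. Let $P$ be the kernel of the surjection $C^*(X_1)\oplus C^*(X_2)\to C^*(X_1\cap X_2)$ given by the difference of the restrictions. Then the restriction map $C^*(X)\to P$ is a quasi-isomorphism.

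\subsection{The dga}

As a left $\F(L)$-module, $A(\Sigma,L)$ is free on the monomials $t^\alpha=t_1^{\alpha_1}\cdots t_m^{\alpha_m}$ whose support $\{j\mid\alpha_j>0\}$ lies in $\Sigma$. Restriction to a subcomplex $\Sigma'$ sends the monomials with support outside $\Sigma'$ to zero.

Set $\theta=t_1+\dots+t_m$. Then the differential of a homogeneous element $a$ is
\begin{equation}\label{eq:inner}
d\,a=(-1)^{|a|}\,a\,\theta-\theta\,a .
\end{equation}
Indeed, the right-hand side is a derivation that takes the values \eqref{eq:rules} on generators. Its square vanishes because $\theta^2=\sum_jt_j^2$ is central.

\section{Real toric spaces}\label{sec:rts}

We prove Theorem~\ref{thm:main} in three steps. The projection $Z_\Sigma\to X_\Sigma$ is denoted by $\pi$.

\subsection{First step: the map}

For a word $w=j_1\dots j_k$ of length $|w|=k\ge0$ in the alphabet $[m]$, put $t_w=t_{j_1}\cdots t_{j_k}$ and $o_w=o_{j_1}\cdots o_{j_k}$. Let
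\begin{equation}
\Delta_w=\bigl[\,1,\ o_{j_1},\ o_{j_1}o_{j_2},\ \dots,\ o_w\,\bigr]
\end{equation}
be the affine singular $k$-simplex in the cube with the indicated vertices. Call $w$ \emph{allowed} if its set of letters is a simplex $\sigma\in\Sigma$. In that case $\Delta_w$ lies in $Z_\sigma$, and otherwise $t_w=0$. Two facts can be read off from the list of vertices.
\begin{itemize}
\item[(a)] The front $|v|$-face of $\Delta_{vw}$ is $\Delta_v$, and the back $|w|$-face is $o_v\Delta_w$.
\item[(b)] For $0<i<|w|$, the face $\partial_i\Delta_w$ does not change if $j_i$ and $j_{i+1}$ are swapped. If $j_i=j_{i+1}$, then two consecutive vertices of this face coincide, so it is degenerate.
\end{itemize}

Given $c\in C^k(X_\Sigma)$ and a singular $k$-simplex $x$ in $Z_\Sigma$, let $\pair{c,x}\in\F(L)$ be the function $g\mapsto c(g\,\pi(x))$. Since $\pi$ is equivariant, the first rule in \eqref{eq:rules} gives
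\begin{equation}\label{eq:move}
t_v\,\pair{c,x}=\pair{c,o_vx}\,t_v
\end{equation}
for every word $v$. We define
\begin{equation}\label{eq:Phi}
\Phi(c)=(-1)^k\sum_{|w|=k}\pair{c,\Delta_w}\,t_w .
\end{equation}
Here and below, sums run over allowed words.

\begin{proposition}\label{prop:map}
The map $\Phi$ is an $L$-equivariant morphism of dgas and compatible with restriction to subcomplexes.
\end{proposition}

\begin{proof}
Equivariance, compatibility with restriction and $\Phi(1)=1$ are immediate from the definition. Let $a$ and $b$ be cochains of degrees $k$ and $l$. By \eqref{eq:move} and (a),
\begin{equation}
\Phi(a)\,\Phi(b)=(-1)^{k+l}\sum_{|v|=k,\ |w|=l}\pair{a,\Delta_v}\,\pair{b,o_v\Delta_w}\,t_{vw}=\Phi(a\cup b).
\end{equation}
The terms for which $vw$ is not allowed drop out because $t_{vw}=0$.

For a cochain $c$ of degree $k$ we have
\begin{equation}
\Phi(d\,c)=\sum_{i=0}^{k+1}(-1)^{k+1+i}\,S_i,
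\qquad\text{where}\qquad
S_i=\sum_{|w|=k+1}\pair{c,\partial_i\Delta_w}\,t_w .
\end{equation}
Let $0<i<k+1$. By (b), the terms of $S_i$ with $j_i=j_{i+1}$ vanish. The others cancel in pairs, because swapping $j_i$ and $j_{i+1}$ preserves the coefficient and changes the sign of $t_w$. Thus $S_i=0$. For a letter $j$ and a word $v$ of length $k$, (a) gives $\partial_0\Delta_{jv}=o_j\Delta_v$ and $\partial_{k+1}\Delta_{vj}=\Delta_v$. Together with \eqref{eq:move}, this shows
\begin{equation}
S_0=(-1)^k\,\theta\,\Phi(c)
\qquad\text{and}\qquad
S_{k+1}=(-1)^k\,\Phi(c)\,\theta .
\end{equation}
Hence $\Phi(d\,c)=(-1)^k\,\Phi(c)\,\theta-\theta\,\Phi(c)$, which is $d\,\Phi(c)$ by \eqref{eq:inner}.
\end{proof}

\subsection{Second step: a single simplex}

We regard $\sigma\in\Sigma$ as the complex of all its faces. The subgroup $G_\sigma\subset G$ generated by the $o_j$ with $j\in\sigma$ fixes a point of $Z_\sigma$. It therefore meets $K$ trivially, and we identify it with its image in $L$.

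\begin{lemma}\label{lem:simplex}
The map $\Phi\colon C^*(X_\sigma)\to A(\sigma,L)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The space $Z_\sigma$ is a disjoint union of cubes indexed by $G/G_\sigma$, and $K$ permutes them freely. So $X_\sigma$ has contractible components, and $g\mapsto g\,\pi(1)$ puts them in bijection with $L/G_\sigma$. In degree $0$ we have $\Phi(c)(g)=c(g\,\pi(1))$. Hence $\Phi$ maps $H^*(X_\sigma)=H^0(X_\sigma)$ isomorphically onto the $G_\sigma$-invariant functions $\F(L/G_\sigma)\subset\F(L)$. It remains to show that the inclusion of $\F(L/G_\sigma)$ into $A(\sigma,L)$ is a quasi-isomorphism.

Choose a splitting $L=G_\sigma\times L'$, and for $j\in\sigma$ let $r_j\colon L\to\{0,1\}$ be the coordinate function giving the exponent of $o_j$. Let $E_j\subset A(\sigma,L)$ be the $\kk$-module with basis $t_j^k$, $r_jt_j^k$ $(k\ge0)$. We have $t_jr_j=(1-r_j)\,t_j$, and $r_j$ commutes with the other $t_{j'}$. So \eqref{eq:inner} gives
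\begin{equation}
d(r_jt_j^k)=-t_j^{k+1}+\bigl(1+(-1)^k\bigr)\,r_jt_j^{k+1}.
\end{equation}
It follows that $1$ together with the elements $r_jt_j^k$ and $d(r_jt_j^k)$ for $k\ge0$ is another basis of $E_j$. Thus $E_j$ is the direct sum of $\kk\cdot1$ and a contractible complex. The multiplication map
\begin{equation}
\F(L/G_\sigma)\otimes\bigotimes_{j\in\sigma}E_j\to A(\sigma,L)
\end{equation}
is bijective, and it is a chain map by the Leibniz rule. Therefore $A(\sigma,L)$ is the direct sum of $\F(L/G_\sigma)$ and a contractible complex.
\end{proof}

\subsection{Third step: gluing}

We show that $\Phi$ is a quasi-isomorphism by induction on the number of simplices in $\Sigma$. Lemma~\ref{lem:simplex} covers the case of a unique maximal simplex. Otherwise $\Sigma$ is a union of proper subcomplexes $\Sigma_1$ and $\Sigma_2$, say with intersection $\Sigma_0$. The images of the faces of the cube make $X_\Sigma$ a CW complex. It is the union of the subcomplexes $X_{\Sigma_1}$ and $X_{\Sigma_2}$, which intersect in $X_{\Sigma_0}$. Consider the commutative diagram
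\begin{equation}
\begin{tikzcd}[column sep=small]
0\arrow{r} & P\arrow{r}\arrow{d} & C^*(X_{\Sigma_1})\oplus C^*(X_{\Sigma_2})\arrow{r}\arrow{d}{\Phi\oplus\Phi} & C^*(X_{\Sigma_0})\arrow{r}\arrow{d}{\Phi} & 0\\
0\arrow{r} & A(\Sigma,L)\arrow{r} & A(\Sigma_1,L)\oplus A(\Sigma_2,L)\arrow{r} & A(\Sigma_0,L)\arrow{r} & 0.
\end{tikzcd}
\end{equation}
The top row is exact by the definition of $P$. The bottom row is exact by inspection of the monomial bases. By induction and the five lemma, the induced map on the left is a quasi-isomorphism. Its composition with the quasi-isomorphism $C^*(X_\Sigma)\to P$ is $\Phi$, since $\Phi$ commutes with restriction. This finishes the proof of Theorem~\ref{thm:main}.\qed

\section{Toric varieties}\label{sec:toric}

\subsection{The dga model}

Now let $\Sigma$ be a regular fan for a lattice $N\cong\Z^n$, with primitive ray generators $y_1,\dots,y_m$. We also view it as a simplicial complex on $[m]$. The real toric variety $\XX_\Sigma$ is covered by the open sets
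\begin{equation}
\XX_\sigma=\Hom\bigl(\sigma^\vee\cap N^*,(\R,\cdot)\bigr)
\end{equation}
of monoid homomorphisms, and $\XX_\sigma\cap\XX_\tau=\XX_{\sigma\cap\tau}$, see \cite[Secs.~1.3--1.4, 4.1]{Fu}. The group $L=\Hom(N^*,\{\pm1\})=N/2N$ acts on it. Sending $o_j$ to the class of $y_j$ defines a homomorphism $G\to L$, which need not be onto. The rules \eqref{eq:rules} again define a dga $A(\Sigma,L)$, and we recover \cite[Thm.~4.7]{Fr22}.

\begin{theorem}\label{thm:toric}
There is an $L$-equivariant quasi-isomorphism of dgas $C^*(\XX_\Sigma)\to A(\Sigma,L)$, compatible with restriction to subfans.
\end{theorem}

\begin{proof}
For $z\in Z_\sigma$ define $\pi(z)\in\XX_\sigma$ by
\begin{equation}
\pi(z)(\lambda)=\prod_{j=1}^m z_j^{\lambda(y_j)}
\qquad(\lambda\in\sigma^\vee\cap N^*),
\end{equation}
where $0^0=1$. Negative exponents occur only for $j\notin\sigma$, and then $z_j=\pm1$. These maps combine to a continuous map $\pi\colon Z_\Sigma\to\XX_\Sigma$ that is equivariant with respect to $G\to L$. Nothing more is needed for \eqref{eq:Phi} and Proposition~\ref{prop:map}.

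The $y_j$ with $j\in\sigma$ extend to a basis of $N$. Hence $G_\sigma$ embeds into $L$, and $\XX_\sigma\cong\R^\sigma\times(\R\setminus\{0\})^{n-|\sigma|}$ with $\pi(1)=(1,\dots,1)$. So the components of $\XX_\sigma$ are contractible, and $g\mapsto g\,\pi(1)$ puts them in bijection with $L/G_\sigma$. The proof of Lemma~\ref{lem:simplex} therefore applies. So does the third step, with open sets in place of CW subcomplexes.
\end{proof}

\subsection{A smooth toric variety that is not maximal}

The preceding proofs are independent of this subsection, in which $\kk=\Z_2$. We write $L$ multiplicatively and denote the image of $o_j$ in $L$ by $o_j$ as well.

The graded dual of $A(\Sigma,L)$ is the free module $M$ over the group algebra $\kk[L]$ on monomials $u^\alpha$ with support in $\Sigma$, with differential
\begin{equation}
d\,u^\alpha=\sum_{\alpha_j>0}(1+o_j)\,u^\alpha/u_j .
\end{equation}
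By Theorem~\ref{thm:toric}, the Betti sum of $\XX_\Sigma$ is $\dim H(M)$.

Let $I\subset\kk[L]$ be the augmentation ideal. The associated graded algebra $\bigoplus_p I^p/I^{p+1}$ is the exterior algebra on $I/I^2\cong L$, where $1+g$ corresponds to $g$. Define $\bar M$ like $M$, with this exterior algebra in place of $\kk[L]$ and the class of $1+o_j$ in place of $1+o_j$. Then $\bar M$ is dual to the Koszul complex for $\Tor_R(\kk,\kk[\Sigma])$, where $R$ is the symmetric algebra on $N^*/2N^*$ and $\lambda\in N^*$ acts as $\sum_j\lambda(y_j)\,t_j$. As a vector space, this torsion product is isomorphic to the mod $2$ cohomology of the complex toric variety $\XX_\Sigma(\C)$ by \cite[Thm.~1.2]{Fr06}. So the Betti sum of the latter is $\dim H(\bar M)$.

\begin{lemma}\label{lem:lift}
If $\XX_\Sigma(\C)$ is maximal, then every cycle in $\bar M$ with coefficients in $\kk=\kk[L]/I$ is the reduction modulo $I$ of a cycle in $M$.
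\end{lemma}

\begin{proof}
Grade $M$ and $\bar M$ by the degree in the $u_j$, and let $z_k$ and $\bar z_k$ be the dimensions of their spaces of $k$-cycles. The $I$-adic leading terms of the $k$-cycles in $M$ span a $z_k$-dimensional space of cycles in $\bar M$, so $z_k\le\bar z_k$. We have $\dim H_k(M)=z_k+z_{k+1}-\dim M_{k+1}$, and likewise for $\bar M$. Equality of the Betti sums thus forces $z_k=\bar z_k$ for all $k$. Then every cycle in $\bar M$ that is homogeneous for the exterior degree is a leading term.
\end{proof}

The argument below ends with two-element edge labels as in OpenAI's proof of the cycle double cover conjecture, see \cite[Sec.~5]{Oum}, and with the count behind Mac\,Lane's planarity criterion \cite{ML37}. Hu\v sek--\v S\'amal \cite[Thm.~1.6]{HS} have related this kind of labelling problem to planarity.

\begin{proof}[Proof of Theorem~\ref{thm:nonmax}]
\emph{The fan.} Let $\Gamma$ be the complete bipartite graph $K_{3,3}$, and let $Q=H^1(\Gamma;\Z_2)\cong(\Z_2)^4$. For each edge $e$, let $g_e\in Q$ be the class of the cochain dual to $e$. These nine classes are distinct and non-trivial because $\Gamma$ is $3$-edge-connected. At each vertex, the product of the three incident classes is trivial.

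Lift $g_e$ to $b_e\in\{0,1\}^4$. For the vertices $v$, choose $a_v\in\Z^4$ such that no difference $a_v-a_{v'}$ with $v\ne v'$ lies in a real plane spanned by two of the $b_e$. In $N=\Z^5$ put $y_e=(b_e,0)$ and $y_v=(2a_v,1)$. For $v\in e$, the cone spanned by $y_v$ and $y_e$ is regular. Its slice at height $0$ is the ray through $b_e$, and its slice at height $1$ is the half-line $2a_v+\R_{\ge0}\,b_e$. These half-lines meet only in common endpoints. So the $18$ cones and their faces form a regular fan $\Sigma$, which is not complete. We have $L=Q\times\{1,o\}$, with $o_e=g_e$ for all edges and $o_v=o$ for all vertices.

\emph{A cycle.} The element $\sum_{v\in e}u_vu_e$, summed over all incident pairs, is a cycle in $\bar M$. Indeed, the coefficient of $u_v$ in its boundary vanishes by the relation among the $g_e$ at $v$, and that of $u_e$ because $e$ has two endpoints. Suppose that $\XX_\Sigma(\C)$ is maximal. By Lemma~\ref{lem:lift} there is a cycle
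\begin{equation}
\sum_{v\in e}c_{v,e}\,u_vu_e+\sum_v c_v\,u_v^2+\sum_e c_e\,u_e^2\in M
\end{equation}
with all $c_{v,e}\in1+I$. This means that for all vertices $v$ and edges $e=\{v,v'\}$,
\begin{equation}\label{eq:cycle}
\sum_{e\ni v}(1+g_e)\,c_{v,e}=(1+o)\,c_v,
\qquad
(1+o)(c_{v,e}+c_{v',e})=(1+g_e)\,c_e .
\end{equation}
In $\kk[L/\langle g_e\rangle]$ the annihilator of $1+o$ is generated by $1+o$. The second equation therefore puts $c_{v,e}+c_{v',e}$ into the ideal $(1+o,1+g_e)$. Hence the image $p_e$ of $(1+g_e)\,c_{v,e}$ in $\kk[Q]=\kk[L]/(1+o)$ is the same for both endpoints $v$ of $e$. The first equation gives $\sum_{e\ni v}p_e=0$.

\emph{Edge labels.} Let $J$ be the augmentation ideal of $\kk[Q]$. Each element of $1+J$ is congruent modulo $J^2$ to an element of $Q$. So $p_e\equiv h_e+g_eh_e$ modulo $J^3$ for some $h_e\in Q$, and
\begin{equation}\label{eq:labels}
\sum_{e\ni v}(h_e+g_eh_e)\in J^3
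\end{equation}
for each $v$. The ideal $J^3$ is spanned by products $h(1+g)(1+g')(1+g'')$ with $h,g,g',g''\in Q$. Each of them is zero or the sum of the points of an affine hyperplane in $Q$. Viewed as functions on $Q\cong(\Z_2)^4$, the elements of $J^3$ are thus affine, and the non-zero ones have at least eight terms. The sum \eqref{eq:labels} has at most six terms, so it vanishes.

\emph{The contradiction.} It follows that for each $h\in Q$, the edges $e$ with $h\in\{h_e,g_eh_e\}$ form a cycle $\gamma_h\in H_1(\Gamma;\Z_2)$. Each edge lies in exactly two of these cycles, so their sum is zero. Moreover, any $\gamma\in H_1(\Gamma;\Z_2)$ equals $\sum_h h(\gamma)\,\gamma_h$, because the coefficient of $e$ in this sum is $h_e(\gamma)+(g_eh_e)(\gamma)=g_e(\gamma)$. The $\gamma_h$ therefore span a $4$-dimensional space and add up to zero, so at least five of them are non-zero. Each non-zero cycle in $\Gamma$ has at least four edges. Counting edges gives $20\le2\cdot9$, which is absurd.
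\end{proof}

\begin{remark}
The maximality statement in \cite{Fr22} rests on an identification of $A(\Sigma,L)$ with a Koszul complex in characteristic $2$ \cite[Sec.~3.2]{Fr22}. With $\bar t_i=d\,s_i=\sum_jx_{ij}t_j$, however, the rules \eqref{eq:rules} give
\begin{equation}
d(s_1s_2)=\bar t_1s_2+\bar t_2s_1+\sum_jx_{1j}\,x_{2j}\,t_j ,
\end{equation}
and the last sum is absent from the Koszul differential. The dga model itself is not affected.
\end{remark}

\end{document}
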